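\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator*{\CT}{CT}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{atheo}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title{Kudla's product without unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $M$ be an even lattice in a rational quadratic space $V$ of signature $(n,2)$, and let $F$ be a weakly holomorphic modular form of weight $1-\frac n2$ for the Weil representation of $M$ whose Fourier coefficients of index $\le 0$ are integers. Borcherds \cite{B98} attached to $F$ a meromorphic modular form $\Psi(F)$ on the hermitian domain $D$ of $V$, characterized up to a constant of modulus $1$ by a regularized theta integral $\Phi(F)$. He expanded $\Psi(F)$ as an infinite product at each isotropic line of $V$. Kudla \cite{Ku} later obtained a product at each isotropic plane, for arbitrary $M$. The purpose of this note is to give a short proof of Kudla's theorem.

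The formula is easiest to state when $M$ is the orthogonal sum of two unimodular hyperbolic planes and a positive definite unimodular lattice $L_0$. Then $F=\sum_{m\ge -m_0}c_o(m)q^m$ is scalar valued, where we take $m_0>0$. The domain $D$ consists of the triples $(\tau_1,\tau_2',w_0)\in\HH\times\C\times(L_0\otimes\C)$ for which $t=\Im\tau_1\Im\tau_2'-Q(\Im w_0)$ is positive. Put $e(z)=e^{2\pi iz}$, $q_1=e(\tau_1)$ and $q_2=e(\tau_2')$.

\begin{atheo}
For $t>m_0\max(1,(\Im\tau_1)^2)$,
\begin{multline*}
\Psi(F)=\kappa\,q_2^{I_0}\,\eta(\tau_1)^{c_o(0)}
\prod_{0\ne x_0\in L_0}\bigg(\frac{\vartheta_1(-(x_0,w_0),\tau_1)}{\eta(\tau_1)}\bigg)^{c_o(-Q(x_0))/2}\\
\times\prod_{a\ge1}\ \prod_{b\in\Z}\ \prod_{x_0\in L_0}\big(1-q_2^a\,q_1^b\,e(-(x_0,w_0))\big)^{c_o(ab-Q(x_0))},
\end{multline*}
where $|\kappa|=1$ and $24I_0$ is the constant term of $E_2\,\theta_{L_0}F$.
\end{atheo}

Here $\eta$ and $\vartheta_1$ are the functions of Dedekind and Jacobi, $E_2$ is the Eisenstein series of weight $2$, and $\theta_{L_0}$ is the theta series of $L_0$. The general statement is Theorem~\ref{main}.

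Kudla evaluates $\Phi(F)$ exactly. He passes to a mixed model of the Weil representation, sorts the terms into $\SL_2(\Z)$-orbits of $2\times2$ matrices, and unfolds. The matrices of rank $2$ require convergence estimates and a double integral, and those of rank $1$ require both Kronecker limit formulas. The pieces are then matched by Borcherds' vector system identity.

Our observation is that an exact evaluation is unnecessary. The logarithm of the absolute value of the ratio of the two sides is pluriharmonic, so its $k$-th Fourier coefficient in $\Re\tau_2'$ is a multiple of $\exp(-2\pi|k|t/\Im\tau_1)$. When $\Im\tau_1>2\pi|k|$, such a term cannot be $O(e^{-t})$ unless it is zero, and analytic continuation then makes it zero for all $\tau_1$. We may therefore work modulo $O(e^{-t})$. To this accuracy, the Cauchy--Schwarz inequality disposes of every lattice vector that is not orthogonal to a fixed isotropic vector, and these are the vectors for which unfolding is needed. The others are handled by Poisson summation for a Gaussian in one variable. No change of model, orbit decomposition, limit formula or Weyl chamber occurs, and the vector system identity comes out as a consequence.

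We use the existence of $\Psi(F)$, which the statement presupposes and which Kudla's longer computation proves again. We do not use Borcherds' product expansion. The essential input is the pluriharmonicity just mentioned, and this follows directly from Stokes' theorem, as we recall in Section~\ref{compare}.

For lattices that split two unimodular hyperbolic planes, products of this shape go back to Borcherds \cite{B95} and to Gritsenko and Nikulin \cite{GN,Gr}, who work with Jacobi forms. The elementary integrals in Section~\ref{asym}, including those that produce a Bernoulli polynomial and $E_2$, are the ones that remain after unfolding in the work of Harvey and Moore \cite{HM} and Borcherds \cite{B98}; see also Kontsevich's account \cite{Ko}. Separating the vectors orthogonal to an isotropic subspace from the others is a familiar step in estimating Green functions at the boundary, as in Howard \cite{How}. Bruinier and Zemel \cite{BZ} recover the exponent $I_0$ from the boundary behavior of such functions, and Hofmann \cite{Hof} carries Kudla's method over to unitary groups. What we have not found in the literature is the deduction of the whole product from an asymptotic formula.

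Section 1 fixes coordinates. In Section 2 we state the theorem and record the elementary properties of its factors. The proof occupies Section 3. Section 4 contains two examples, and Section 5 compares the argument with that of \cite{B98}.

\section{Coordinates and lattices}

\subsection{The domain}
Write $Q(x)=\frac12(x,x)$. Let $U\subset V$ be an isotropic plane, so that $n\ge2$, and choose a Witt decomposition $V=U+V_0+U'$. Let $e_1,e_2$ be a $\Z$-basis of $M\cap U$ and let $e_1',e_2'$ be the dual basis of $U'$. As in \cite{Ku}, the points of $D$ are the isotropic vectors
\[
w=-\tau_2'\,e_1+(\tau_1\tau_2'-Q(w_0))\,e_2+w_0+\tau_1e_1'+e_2',
\qquad (\tau_1,\tau_2',w_0)\in\HH\times\C\times V_0(\C),
\]
for which $t=-\frac14(w,\bar w)$ is positive. We put
\[
v_1=\Im\tau_1,\qquad \tau_2'=u_2'+iv_2',\qquad \Im w_0=v_1p,\qquad v_2=v_2'-v_1Q(p),
\]
so that $t=v_1v_2$.

The majorant at $w$ is the positive definite form
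\[
\|x\|^2=2Q(x)+t^{-1}|(x,w)|^2
\]
on $V(\R)$. It is obtained from $(x,x)$ by changing the sign on the plane spanned by $\Re w$ and $\Im w$. Hence the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|(x,x')|\le\|x\|\,\|x'\|.
\end{equation}

\subsection{Three kinds of vectors}
We divide the dual lattice $M^\vee$ into the sets
\[
X_0=M^\vee\cap U^\perp,\qquad
X_1=\{x\mid (x,e_2)=0,\ (x,e_1)\ne0\},\qquad
X_2=\{x\mid (x,e_2)\neq0\}.
\]
Put $\delta_1=|\tau_1|^{-2}$ and $\delta_2=1$. Then $\|e_i\|^2=(\delta_it)^{-1}$. Since $(x,e_i)$ is an integer, \eqref{CS} yields
\begin{equation}\label{long}
\|x\|^2\ge\delta_i\,t\qquad(x\in X_i,\ i=1,2).
\end{equation}

A vector orthogonal to $e_2$ will always be written $x=ae_1'+x_0+\alpha e_1+\beta e_2$, with $x_0\in V_0$. Then $Q(x)=Q(x_0)+a\alpha$, and we denote by $r$ and $y$ the real and imaginary parts of
\begin{equation}\label{xw}
(x,w)=-a\tau_2'+(x_0,w_0)+\alpha\tau_1+\beta=r+iy.
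\end{equation}
Note that $y$ does not depend on $u_2'$. Finally, let $\Lambda=X_0/(M\cap U)$. The map $x\mapsto x_0$ sends $\Lambda$ onto a lattice in the positive definite space $V_0$, with finite kernel.

\section{The theta lift and the product}

\subsection{The Borcherds form}
Write $\tau=u+iv$ and $q=e(\tau)$, and let $F_x(\tau)=\sum_mc_x(m)q^m$ be the component of $F$ at the class of $x$ in $M^\vee/M$. Here $m\in-Q(x)+\Z$, we have $F_{-x}=F_x$, and we assume that $c_x(m)\in\Z$ for $m\le0$. All the coefficients are then real, because $F(\tau)-\overline{F(-\bar\tau)}$ is a cusp form of weight $\le0$. Put
\[
G_x(\tau)=q^{Q(x)}F_x(\tau),\qquad c(x)=c_x(-Q(x)).
\]
Thus $G_x$ has period $1$ and constant term $c(x)$. Both $G_x$ and $c(x)$ are well defined for $x\in(X_0\cup X_1)/\Z e_2$ and for $x\in\Lambda$. Only finitely many $x\in\Lambda$ have $c(x)\neq0$.

Fix $m_0>0$ such that $c_x(m)=0$ for $m<-m_0$. We have the standard bounds
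\begin{equation}\label{growth}
F_x(\tau)\ll b(v):=e^{2\pi m_0\max(v,1/v)},\qquad\qquad
c_x(m)\ll e^{4\pi\sqrt{m_0m}}\quad(m>0).
\end{equation}
The first holds because the weight is $\le0$, the Weil representation is unitary, and $\tau$ is equivalent to a point of the usual fundamental domain $\FF$ with imaginary part between $v$ and $\max(v,1/v)$. The second follows by computing $c_x(m)$ on the line $v=\sqrt{m_0/m}$.

The pairing of $F$ with the Siegel theta function is the $\SL_2(\Z)$-invariant function
\begin{equation}\label{kernel}
K(\tau)=v\sum_{x\in M^\vee}G_x(\tau)\,e^{-\pi v|(x,w)|^2/t}.
\end{equation}
The term indexed by $x$ has absolute value $v\,|F_x(\tau)|\,e^{-\pi v\|x\|^2}$. Let $d\mu=v^{-2}du\,dv$, and let $\FF_T$ be the part of $\FF$ where $v\le T$. The regularized integral of a continuous function $g$ of period $1$ is
\begin{equation}\label{reg}
\II(g)=\int_{\FF_1}g\,d\mu+\CT_{s=0}\int_1^\infty\!\!\int_0^1g(u+iv)\,du\;v^{-2-s}\,dv .
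\end{equation}
All functions of $s$ that we meet have the form $C_{-1}s^{-1}+C_0+o(1)$ as $s\downarrow0$, and $\CT$ denotes $C_0$. The theta lift of $F$ is $\Phi(w)=\II(K)$.

Let $Z\subset D$ be the union of the loci $(x,w)=0$ for $0\ne x\in M^\vee$ with $c(x)\ne0$. By \cite[Theorem 13.3]{B98}, there is a meromorphic function $\Psi=\Psi(F)$ on $D$ which, outside $Z$, has no zeros or poles and satisfies
\begin{equation}\label{defPsi}
\Phi=-4\log|\Psi|-c(0)\,(\log 4\pi t-\gamma),
\end{equation}
where $\gamma$ is Euler's constant. This defines the Borcherds form up to a constant of modulus $1$, and we need nothing more about it.

\subsection{The product formula}
Recall that $\eta(\tau_1)=q_1^{1/24}\prod_{j\ge1}(1-q_1^j)$ and that
\begin{equation}\label{triple}
\frac{\vartheta_1(z,\tau_1)}{\eta(\tau_1)}
=i\,q_1^{1/12}\,e(-z/2)\prod_{j\ge0}\big(1-q_1^je(z)\big)\prod_{j\ge1}\big(1-q_1^je(-z)\big).
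\end{equation}
For $x\in X_0$, put
\[
T_x=\frac{\vartheta_1(-(x,w),\tau_1)}{\eta(\tau_1)}\;
e\Big(\alpha\,(x_0,w_0)+\tfrac12\alpha\,(\alpha\tau_1+\beta)\Big).
\]
Let $\sigma_1$ be the sum of divisors function, with $\sigma_1(0)=-\frac1{24}$ and $\sigma_1(k)=0$ for $k\notin\Z_{\ge0}$, so that $E_2=-24\sum_k\sigma_1(k)q^k$.

\begin{theo}[Kudla]\label{main}
In the region $D^o\subset D$ where $v_2>m_0\max(v_1,v_1^{-1})$, we have
\[
\Psi(F)=\kappa\,q_2^{I_0}\,\Psi_0\,P,
\]
where $\kappa$ is a constant of modulus $1$ and
\begin{align*}
P&=\prod_{\substack{x\in X_1/\Z e_2\\ (x,e_1)>0}}\big(1-e(-(x,w))\big)^{c(x)},\\
\Psi_0&=\eta(\tau_1)^{c(0)}\prod_{0\ne x\in\Lambda}T_x^{\,c(x)/2},\\
I_0&=-\sum_{x\in\Lambda}\sum_mc_x(-m)\,\sigma_1(m-Q(x)).
\end{align*}
The product $P$ converges absolutely and locally uniformly in $D^o$.
\end{theo}

\begin{rem}
(1) The powers in $P$ are principal values, and $q_2^{I_0}=e(I_0\tau_2')$. The product $\Psi_0$ is finite. When $x_0\neq0$, the identity $T_{-x}=-T_x$ lets us combine the factors for $\pm x$ into the integral power $T_x^{c(x)}$. When $x_0=0$, the function $T_x$ depends only on $\tau_1$ and has no zeros, and we take either square root. These choices affect only $\kappa$. By \eqref{logT} below, the same is true of the choice of representatives for $\Lambda$.

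(2) This is Corollary 2.3 of \cite{Ku}. Theorem 2.1 of \cite{Ku} is the case of a lattice compatible with the Witt decomposition, written out coset by coset. Its factor (i) is $P$, and the product of its factors (ii) and (iii) is $\kappa\,q_2^{I_0}\Psi_0$. The formula is asserted there for $v_2>Av_1+Bv_1^{-1}$, with some constants $A$ and $B$. We may take $A=B=m_0$.
\end{rem}

\subsection{Absolute values of the factors}
Define the even function
\[
\ell(r+iy)=\log\big|1-e(r+i|y|)\big|=-\frac12\sum_{\nu\ne0}\frac{e(\nu r)\,e^{-2\pi|\nu y|}}{|\nu|}
\qquad(r+iy\notin\Z).
\]

\begin{lem}\label{conv}
In $D^o$ we have $y<0$ for every $x\in X_1$ with $a>0$ and $c(x)\ne0$, and the series $\sum_{x\in X_1/\Z e_2}|c(x)|\,e^{-2\pi|y|}$ converges locally uniformly. Consequently $P$ is holomorphic and has no zeros in $D^o$, it tends to $1$ as $v_2'\to\infty$, and
\begin{equation}\label{logP}
2\log|P|=\sum_{x\in X_1/\Z e_2}c(x)\,\ell((x,w)).
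\end{equation}
\end{lem}

\begin{proof}
Let $a\ge1$ and $m=-Q(x)\ge-m_0$. Eliminating $\alpha$ from \eqref{xw} gives
\[
-y=av_2+\frac{v_1}{a}\big(m+Q(x_0-ap)\big)\ \ge\ a\,(v_2-m_0v_1)+\frac{v_1}a\,Q(x_0-ap)>0.
\]
If $|y|\le Y$, with $Y\ge1$, it follows that $a$ and $x_0$, and then $\alpha$, are $O(Y)$. This leaves $O(Y^n)$ classes modulo $\Z e_2$. For $m>0$ the same identity gives $|y|\ge2\sqrt{tm}$. Hence $c(x)\ll\exp(2\pi|y|\sqrt{m_0/t})$ by \eqref{growth}, and this is trivially true for $m\le0$ as well. Since $t>m_0$, the series converges. All the bounds are locally uniform in $w$.
\end{proof}

Let $B_2(\xi)=\frac1{2\pi^2}\sum_{\nu\ne0}\nu^{-2}e(\nu\xi)$ be the function of period $1$ equal to $\xi^2-\xi+\frac16$ on $[0,1]$. For $z=r+iy$,
\[
\log\bigg|\frac{\vartheta_1(z,\tau_1)}{\eta(\tau_1)}\bigg|-\frac{\pi y^2}{v_1}
=\sum_{j\in\Z}\ell(z+j\tau_1)-\pi v_1B_2(y/v_1).
\]
Indeed, both sides have period $\tau_1$, and for $0\le y<v_1$ the identity is read off from \eqref{triple}. For $x\in X_0$ we have $y=v_1((x_0,p)+\alpha)$, so that
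\begin{equation}\label{logT}
\sum_{j}\ell((x,w)+j\tau_1)-\pi v_1B_2(y/v_1)=
\begin{cases}
\log|T_x|-\pi v_1(x_0,p)^2&\text{if }x\notin M\cap U,\\
2\log|\eta(\tau_1)|&\text{if }x=0,
\end{cases}
\end{equation}
where the term $j=0$ is omitted in the second case.

\section{An asymptotic evaluation of the regularized integral}\label{asym}

Let $S\subset\HH\times V_0(\C)$ be the set of $(\tau_1,w_0)$ such that $(x,w)\ne0$ for all nonzero $x\in X_0$ with $c(x)\neq0$. It is the complement of the zero sets of finitely many of the $T_x$, so it is open, dense and connected.

In all estimates of this section, $(\tau_1,w_0)\in S$ is fixed, $0\le u_2'\le1$, and $t$ is large. Implied constants may depend on $(\tau_1,w_0)$, but not on $u_2'$, $t$ or $\tau$. We write $K=K_0+K_1+K_2$, where $K_i$ is the part of \eqref{kernel} indexed by $X_i$.

\subsection{Negligible terms}

\begin{lem}\label{small}
For $i=1,2$, we have $\II(K_i)=O(e^{-\delta_it})$.
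\end{lem}

\begin{proof}
A fixed vector $x'$ has $(x',w)=O(t)$, and so $\|x'\|^2=O(t)$. Letting $x'$ run through a basis of $M$ in \eqref{CS}, we see that the squares of the coordinates of $x\in M^\vee$ are $O(t\|x\|^2)$. Therefore
\begin{equation}\label{count}
\sum_{x\in M^\vee}e^{-v\|x\|^2}\ll(1+t/v)^{n+2}\qquad(v>0).
\end{equation}
Together with \eqref{long} and \eqref{growth}, and since $\pi>3$, this gives
\begin{equation}\label{b1}
K_i(\tau)\ll v\,b(v)\,(1+t/v)^{n+2}\,e^{-2\delta_itv}.
\end{equation}
Now integrate over $\FF$, where $2v\ge\sqrt3>1$.
\end{proof}

We also note that, for a fixed $\delta>0$, the bound $g(\tau)\ll e^{-\delta t/v}$ for $v\le1$ implies
\begin{equation}\label{strip}
\II(g)=\CT_{s=0}\int_0^\infty\!\!\int_0^1g(u+iv)\,du\;v^{-2-s}\,dv+O(e^{-\delta t}).
\end{equation}
This is because the region $v\le1$ contributes $O(e^{-\delta t})$ both here and in \eqref{reg}.

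\subsection{Summation along $e_2$}
We will use Poisson's formula in the form
\begin{equation}\label{poisson}
\sum_{j\in\Z}e^{-\pi v(r+j)^2/t}=\sqrt{t/v}\;\sum_{\nu\in\Z}e(\nu r)\,e^{-\pi t\nu^2/v}.
\end{equation}
Let $i=0$ or $1$. Adding $je_2$ to $x\in X_i$ adds $j$ to $r$ and changes neither $y$ nor $G_x$. Thus
\[
K_i=\sqrt{tv}\sum_{x\in X_i/\Z e_2}G_x(\tau)\,e^{-\pi vy^2/t}\sum_{\nu\in\Z}e(\nu r)\,e^{-\pi t\nu^2/v}=K_i^0+K_i^*,
\]
where $K_i^0$ consists of the terms with $\nu=0$. The function $K_i^0$ does not depend on $u_2'$.

\begin{lem}\label{e2}
With errors $O(e^{-t})$,
\[
\II(K_1^*)=-4\log|P|,\qquad
\II(K_0^*)=-2\sum_{0\neq x\in X_0/\Z e_2}c(x)\,\ell((x,w))-c(0)(\log4\pi t-\gamma).
\]
\end{lem}

\begin{proof}
Choose representatives with $|r|\le1$. For $v\le t$ we have $|G_x|e^{-\pi vy^2/t}\ll b(v)e^{-\pi v\|x\|^2}$. By \eqref{count}, the sum of the absolute values of the terms of $K_i^*$ is then
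\begin{equation}\label{b2}
\ll\sqrt{tv}\;b(v)\,(t/v)^{n+2}\,e^{-\pi t/v}.
\end{equation}
This is $O(e^{-t/v})$ for $v\le1$. So, by \eqref{strip}, we have to find the constant term of
\[
\sum_{x\in X_i/\Z e_2}c(x)\sum_{\nu\ne0}e(\nu r)\,J_s(\nu,y),\qquad
J_s(\nu,y)=\sqrt t\int_0^\infty e^{-\pi t\nu^2/v-\pi vy^2/t}\,v^{-\frac32-s}\,dv .
\]
The classical integral $\int_0^\infty e^{-A/v-Bv}v^{-3/2}dv=\sqrt{\pi/A}\,e^{-2\sqrt{AB}}$ gives $J_0(\nu,y)=|\nu|^{-1}e^{-2\pi|\nu y|}$.

The sum of the terms with $y\ne0$ converges absolutely at $s=0$. For $i=1$ this follows from Lemma~\ref{conv}. For $i=0$ it holds because finitely many classes in $\Lambda$ contribute, and in each of them $y$ runs through a coset of $v_1\Z$. By dominated convergence we may put $s=0$, and each such $x$ contributes $-2c(x)\ell((x,w))$. In view of \eqref{logP}, this settles the case $i=1$.

For $i=0$, there remain finitely many $x$ with $y=0$ and $c(x)\ne0$. For these,
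\[
J_s(\nu,0)=\frac{\Gamma(s+\frac12)}{\sqrt\pi\,(\pi t)^{s}}\;|\nu|^{-1-2s},\qquad
\frac{\Gamma(s+\frac12)}{\sqrt\pi\,(\pi t)^{s}}=1-(\gamma+\log4\pi t)\,s+O(s^2).
\]
If $x\notin\Z e_2$, then $r\notin\Z$ by the definition of $S$, and the sum over $\nu$ tends to $-2\ell(r)$ as before. If $x=0$, we use $2\zeta(1+2s)=s^{-1}+2\gamma+O(s)$ and obtain the constant term $\gamma-\log4\pi t$.
\end{proof}

\subsection{Summation along $e_1$}

\begin{lem}\label{e1}
As $t\to\infty$,
\[
\II(K_0^0)=8\pi I_0\,v_2+2\pi v_1\sum_{x\in\Lambda}c(x)\,B_2(y/v_1)+o(1).
\]
\end{lem}

\begin{proof}
Adding $je_1$ to $x\in X_0$ adds $j$ to $y/v_1$. We apply \eqref{poisson} with $y/v_1$ and $t/v_1^2$ in place of $r$ and $t$, and find that $K_0^0=v_2f+g$, where
\[
f=\sum_{x\in\Lambda}G_x,\qquad
g=v_2\sum_{x\in\Lambda}G_x\sum_{\nu\ne0}e(\nu y/v_1)\,e^{-\pi t\nu^2/(v_1^2v)}.
\]
For $v\le1$ we have $\sum_{x\in\Lambda}|G_x|\ll b(v)v^{-n}$, since $V_0$ is positive definite. Hence \eqref{strip} applies to $g$ with $\delta=v_1^{-2}$, and
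\[
\II(g)=v_2\sum_{x\in\Lambda}c(x)\sum_{\nu\ne0}e(\nu y/v_1)\,\frac{v_1^2}{\pi t\nu^2}+o(1)
=2\pi v_1\sum_{x\in\Lambda}c(x)B_2(y/v_1)+o(1).
\]

For fixed $\tau$, the difference $K-v_2f=K_1+K_2+K_0^*+g$ tends to $0$ as $t\to\infty$, by \eqref{b1}, \eqref{b2} and the formula for $g$. So the holomorphic function $f=\lim K/v_2$ is $\SL_2(\Z)$-invariant. The function $E_2^*=E_2-\frac3{\pi v}$ has weight $2$, and $d(fE_2^*\,d\tau)=-\frac3\pi f\,d\mu$. Writing $[\ ]_0$ for the constant term of a $q$-series, we get from Stokes' theorem
\[
\int_{\FF_1}f\,d\mu=\frac\pi3\int_0^1(fE_2^*)(u+i)\,du=\frac\pi3[fE_2]_0-[f]_0 .
\]
The second term of \eqref{reg} is $[f]_0$. Therefore $\II(f)=\frac\pi3[fE_2]_0=8\pi I_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\Omega\subset D^o$ be the open set where $(\tau_1,w_0)\in S$ and $t>2m_0\max(1,|\tau_1|^2)$. It does not meet $Z$. Indeed, if $(x,w)=0$ and $c(x)\ne0$, then $\|x\|^2=2Q(x)\le2m_0$, so $x\in X_0$ by \eqref{long}, and $x=0$ by the definition of $S$. By \eqref{defPsi}, the function
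\[
\Delta=\Phi+c(0)(\log4\pi t-\gamma)+4\log|q_2^{I_0}\Psi_0P|=4\log\big|q_2^{I_0}\Psi_0P/\Psi\big|
\]
is pluriharmonic on $\Omega$. It suffices to prove that $\Delta=0$. For $D^o$ is connected, and a meromorphic function of modulus $1$ on an open subset is then constant.

The isometry $x\mapsto x+(x,e_1)e_2-(x,e_2)e_1$ preserves each coset of $M$ in $M^\vee$ and acts on $D$ by $\tau_2'\mapsto\tau_2'+1$. Thus $\Phi$, and with it $\Delta$, has period $1$ in $\tau_2'$. We now group the terms of $\Phi$ in two ways.

First, $\Phi=\II(K_0^0)+\II(K_0^*)+o(1)$ by Lemma~\ref{small}. We insert Lemmas~\ref{e2} and~\ref{e1}, collect the terms belonging to each class in $\Lambda$, and apply \eqref{logT}. The result is
\[
\Phi+c(0)(\log4\pi t-\gamma)=8\pi I_0v_2-4\log|\Psi_0|+2\pi v_1\sum_{x\in\Lambda}c(x)(x_0,p)^2+o(1).
\]
Since $P\to1$ and $4\log|q_2^{I_0}|=-8\pi I_0(v_2+v_1Q(p))$, this says that
\begin{equation}\label{A}
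\Delta=2\pi v_1N(p)+o(1),\qquad N(p):=\sum_{x\in\Lambda}c(x)(x_0,p)^2-4I_0\,Q(p).
\end{equation}

Second, $\Phi=\II(K_0)+\II(K_1^0)-4\log|P|+O(e^{-t})$ by Lemmas~\ref{small} and~\ref{e2}. Neither $K_0$ nor $K_1^0$ depends on $u_2'$. Hence
\begin{equation}\label{B}
\Delta=(\text{a function independent of }u_2')+O(e^{-t}).
\end{equation}

By \eqref{A}, the harmonic function $q_2\mapsto\Delta$ is bounded near $q_2=0$. It therefore extends across this point, and
\[
\Delta=\sum_{k\in\Z}\Delta_k(\tau_1,w_0)\,e(ku_2')\,e^{-2\pi|k|v_2'},\qquad
\Delta_k=e^{2\pi|k|v_2'}\int_0^1\Delta\;e(-ku_2')\,du_2' .
\]
The integral may be taken at any sufficiently large $v_2'$. It shows that each $\Delta_k$ is real analytic on $S$ and that $\Delta_0$ is harmonic in $\tau_1$.

Let $k\ne0$. Since $v_2'=t/v_1+v_1Q(p)$, the estimate \eqref{B} gives $\Delta_k\ll e^{(2\pi|k|/v_1-1)t}$. Letting $t\to\infty$, we find that $\Delta_k$ vanishes on the part of $S$ where $v_1>2\pi|k|$. As $S$ is connected, it vanishes everywhere.

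Finally, \eqref{A} gives $\Delta_0=2\pi v_1N(p)=2\pi N(\Im w_0)/v_1$. Since $1/v_1$ is nowhere harmonic in $\tau_1$, we must have $N(\Im w_0)=0$. Thus $\Delta=0$. \qed

\begin{rem}
The last step shows that the quadratic form $N$ vanishes:
\begin{equation}\label{vs}
\sum_{x\in\Lambda}c(x)\,(x_0,p)^2=4I_0\,Q(p)\qquad(p\in V_0(\R)).
\end{equation}
This is the vector system identity \cite[Theorem 10.5]{B98}, which is an input to the proof in \cite{Ku}.
\end{rem}

\section{Examples}

Two well-known cases serve as checks on the constants.

{\bf 1.} In Theorem A take $L_0=0$ and $F=j-744$. Then $m_0=1$, $I_0=-1$ and $\Psi_0=1$, and the product is the familiar one,
\[
j(\tau_2')-j(\tau_1)=q_2^{-1}\prod_{a\ge1}\prod_{b\in\Z}(1-q_2^aq_1^b)^{c_o(ab)},\qquad v_2>\max(v_1,v_1^{-1}).
\]
For $\tau_1=iv_1$ the left side vanishes at $\tau_2'=iv_1$ and at $\tau_2'=i/v_1$. So the bound defining $D^o$ cannot be lowered in general.

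{\bf 2.} Take $F=\eta^{-24}=q^{-1}+24+\cdots$, and let $L_0$ be even unimodular of rank $24$, with $24h$ roots. Then $I_0=h$, and $\Psi_0$ is $\eta^{24}$ times the product of the functions $\vartheta_1(-(x_0,w_0),\tau_1)/\eta(\tau_1)$ over the positive roots, as in \cite{Gr}. Formula \eqref{vs} becomes Venkov's identity $\sum_{Q(x_0)=1}(x_0,p)^2=2h\,(p,p)$.

\section{Comparison with Borcherds' computation}\label{compare}

One could also try to reach Theorem~\ref{main} by regrouping Borcherds' product at the line $\Q e_2$ for a suitable Weyl chamber, reversing the comparison made for unimodular lattices at the end of \cite{Ku}. That product and its Weyl vector come from rewriting the whole theta kernel as a Poincar\'e series in the theta functions of a smaller lattice and unfolding, once for $e_2$ and once for $e_1$ \cite[\S\S5, 7, 10]{B98}. Section~\ref{asym} keeps only the elementary integrals at the end of this process. The Poincar\'e series and both unfoldings are replaced by Lemma~\ref{small}, formula \eqref{strip} and the vanishing of the $\Delta_k$.

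Borcherds deduces \eqref{defPsi} from his unfolding, so one may ask whether we have used it indirectly. The proof that $\Delta=0$ needs only that $\Phi+c(0)\log t$ is pluriharmonic outside $Z$. This has a direct proof, due to Bruinier and Funke \cite[Theorems 1.2 and 1.3]{BF}, which in our notation runs as follows. Let $\partial$ and $\bar\partial$ act on $D$, and put
\[
R_x=t^{-1}|(x,w)|^2,\qquad \omega=-\partial\bar\partial\log t,\qquad
\varphi_x=\big(\omega-\pi v\,R_x^{-1}\partial R_x\wedge\bar\partial R_x\big)\,e^{-\pi vR_x},
\]
with $\varphi_0=\omega$. The forms $\varphi_x$ extend smoothly to $D$. From $\partial\bar\partial\log R_x=\omega$ and the chain rule we get $\partial\bar\partial e^{-\pi vR_x}=v\,\partial\varphi_x/\partial v$. Up to a constant factor, $\Theta=\sum_xG_x\varphi_x$ is the pairing of $F$ with the theta series of Kudla and Millson \cite{KM}. That series has weight $1+\frac n2$, so $\Theta$ has weight $2$. Since $\partial\bar\partial K\,d\mu=-d_\tau(\Theta\,d\tau)$, Stokes' theorem gives, outside $Z$,
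\[
\partial\bar\partial\int_{\FF_T}K\,d\mu=\int_0^1\Theta(u+iT)\,du=\sum_{x\in M^\vee}c(x)\,\varphi_x\big|_{v=T}\ \longrightarrow\ c(0)\,\omega\qquad(T\to\infty).
\]
On the other hand, $\int_{\FF_T}K\,d\mu-c(0)\log T\to\Phi$ by \eqref{reg}. Both limits are locally uniform outside $Z$, so $\partial\bar\partial(\Phi+c(0)\log t)=0$ there, as required.

\end{document}
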